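\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dorb}{d_{\mathrm{orb}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE The sharp minimax exponent of node-private\\[4pt] community estimation, in polynomial time}
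\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the minimax misclassification rate of node-private community estimation in stochastic block models with $K$ nearly equal communities. If $S=nI/K$ is the usual R\'enyi signal and $\eps$ is the privacy parameter, the rate is $\exp\{-(1+o(1))\min(S,\eps)\}$ whenever $S/K\to\infty$ and $\eps/\log K\to\infty$. The upper bound holds under pure privacy, and the lower bound under approximate privacy. Our estimator runs in polynomial time on every input once $\eps/K$ or $S/\log n$ exceeds a large constant. As a consequence, $\eps=\log n$ is a sharp threshold for exact recovery, and it is attained in polynomial time. This strengthens the theorem of Marchis, Klopp, Loh \& Zadik (2026), which has unspecified constants in its exponents, requires $\min(S,\eps)\gtrsim\log n\gtrsim K\log K$, and gives polynomial time only on typical inputs.
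\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} limits the effect that one individual can have on the output of an algorithm. In a network the individual is a vertex, and node privacy must hide all edges at that vertex at once. This is at odds with community estimation, whose output contains a label for every vertex. The privacy parameter $\eps$ must therefore be large, and the basic question is how fast the error decays with $\eps$.

We study this question in the stochastic block model (SBM) with $n$ vertices and $K$ communities. Without privacy, the minimax fraction of misclassified vertices is $e^{-(1+o(1))S}$, where $S=nI/K$ and $I$ is the R\'enyi divergence of order $1/2$ between the two edge distributions~\cite{ZZ,GMZZ}. We find the corresponding formula under node privacy.

\subsection{Related work}

Klopp and Zadik~\cite{KZ} gave an exponential-time node-private estimator for exact recovery, together with the lower bound $1/(n(1+e^{2\eps}))$ on the risk. Marchis, D'souza, Fl\'idr and Loh~\cite{MDFL} gave polynomial-time consistent estimators, and lower bounds showing that $\eps$ must diverge, also under approximate privacy.

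The closest work is that of Marchis, Klopp, Loh and Zadik~\cite{MKLZ}. For edge probabilities $a/n$ and $b/n$, they obtain the risk bound
\begin{equation}\label{eq:old}
e^{-c_1S}+(nK)^{-1}e^{-c_2\eps}+(nK)^{-c_3A_0}
\end{equation}
with unspecified constants $c_i>0$. They assume exactly equal communities, $K\log K\lesssim\log n$, $A_0K\log(nK)\le a=o(n)$, $b/a$ bounded away from $0$ and $1$, and $\eps$ at least a large multiple of $\log(nK)$. Their algorithm takes polynomial time with high probability over the graph, and enumerates all labelings otherwise. They ask about larger $K$, approximately equal communities, and the exact dependence of the risk on the privacy parameters.

Under the weaker notion of edge privacy, Chen, Sridharan and Steurer~\cite{CSS} recently obtained pure-private weak and strong recovery of two communities in polynomial time. Minimax rates under adversarial node corruptions, without privacy, are studied in~\cite{LM,DHLSS}.

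\subsection{Contributions}

Our main result (Theorems~\ref{thm:privacy} and~\ref{thm:risk}) is the following. For every $\zeta>0$ there is a constant $C_0$ such that, if $S\ge C_0K$ and $\eps\ge C_0\log K$, a pure $\eps$-node-private estimator has risk at most
\begin{equation}\label{eq:new}
\exp\{-(1-\zeta)\min(S,\eps)\}.
\end{equation}
It runs in worst-case polynomial time if $\eps\ge C_0K$ or $S\ge C_0\log n$. An elementary lower bound (Theorem~\ref{thm:lower}) shows that the exponent is optimal. Compared with~\eqref{eq:old}, both constants in the exponents are now sharp and the third term is gone. The degrees and $\eps$ may be constants, the ratio $b/a$ may tend to $0$ or $1$, the communities need only be approximately equal, and $K$ may be a power of $n$.

The exponential mechanism~\cite{MT} loses constant factors in the exponent, so we use it only for a rough first estimate, at a small fraction of the budget. We then refine this estimate, as is done without privacy in~\cite{GMZZ}. The refinement satisfies a one-sided guarantee: adding a vertex raises the probability of any output by a factor of at most $e^{o(\eps)}$. Deleting each vertex with probability about $e^{-\eps}$ turns this into pure privacy, by an observation of Ghazi, Kamath, Kumar, Manurangsi and Sealfon~\cite{GKKMS}. The deleted vertices account for the term $e^{-\eps}$ in the risk.

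The main work is to build such a refinement, and it has two steps. A \emph{pruning} step selects a submatrix whose spectral norm is small on every input. A \emph{voting} step releases nearly Gaussian neighbor counts, by sampling from a density defined through a convex conjugate. The one-sided guarantee also lets us treat the weights in each vote as independent of the vertex being classified, which gives the sharp term $e^{-S}$.

Several supporting ideas come from earlier work. Our score is a semidefinite analog of the surrogate in~\cite{MKLZ}, and one of our two initial estimators builds on their certified rejection sampler. The other follows~\cite{HKM,CSS} in sampling from a log-concave exponential mechanism. Like~\cite{CSS} it decodes the sample publicly, but it uses Gaussian smoothing in place of a sketch.

\section{Background and problem setup}

General notation is collected in Appendix~\ref{app:notation}.

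\subsection{Differential privacy}

We identify a graph on $[n]$ with its adjacency matrix, and write $A\sim_vA'$ if $A$ and $A'$ agree outside the edges at one vertex.

\begin{definition}
An algorithm $\mathcal A$ is $(\eps,\delta_0)$-node-DP if $\Pp(\mathcal A(A)\in O)\le e^\eps\,\Pp(\mathcal A(A')\in O)+\delta_0$ for all $A\sim_vA'$ and all events $O$. When $\delta_0=0$, we call it (pure) $\eps$-node-DP.
\end{definition}

\subsection{Stochastic block models}

Put $s=n/K$. Let $\Sigma_\alpha$ be the set of labelings $[n]\to[K]$ whose classes all have size in $[(1-\alpha)s,(1+\alpha)s]$. The true labeling $\sigma_0\in\Sigma_\alpha$ has communities $\mathsf C_1,\dots,\mathsf C_K$. Edges appear independently, with probability $p=a/n$ inside a community and $q=b/n$ between communities. As in~\cite{MKLZ}, the parameters $K,a,b$ are known, and throughout we take $K\ge2$ and $0\le b<a\le n/2$. The loss is $r(\sigma_0,\sigma)=\dorb(\sigma_0,\sigma)/n$, where $\dorb$ is the Hamming distance minimized over permutations of the labels. Define
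\[
I=-2\log\bigl(\sqrt{pq}+\sqrt{(1-p)(1-q)}\bigr),\qquad S=sI,\qquad m=\min(S,\eps),\qquad \Delta=s(p-q).
\]
Since $I\asymp(p-q)^2/p$ and $I\le-2\log(1-p)\le 2.8p$, we have
\begin{equation}\label{eq:basic}
S\asymp\frac{\Delta^2}{sp}=\frac{K\Delta^2}{a},\qquad S\lesssim\Delta,\qquad S\le1.4\min(a,s)\le n.
\end{equation}

Fix $\zeta\in(0,1)$. We choose positive constants $\delta,\gamma,\eta,1/C_0$ in this order, each sufficiently small in terms of $\zeta$ and the preceding ones, with $1/\delta$ an integer. The following assumptions are in force in Sections~\ref{sec:score}--\ref{sec:analysis}.

\begin{assumption}\label{ass:signal}
$S\ge C_0K$ and $\alpha\le1/C_0$.
\end{assumption}

\begin{assumption}\label{ass:eps}
$\eps\ge C_0\log K$.
\end{assumption}

When $a\asymp b$, the first condition says that the model is above the Kesten--Stigum threshold by a large constant factor. The hypotheses of~\cite{MKLZ}, with large enough constants, imply both assumptions and also $\eps\ge C_0K$.

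\section{Score function}\label{sec:score}

We first construct a convex function of low sensitivity that approximates the distance to the truth. The \emph{cluster matrix} of a partition has entry $1$ when two vertices share a part, and $0$ otherwise. Write $Y^\sigma$ for the cluster matrix of $\sigma$, and $Y^0=Y^{\sigma_0}$. Let
\[
\cC=\{Y\succeq0:\ Y_{ij}\ge0,\ Y_{ii}\le1,\ Y\one\le2s\one\},\qquad D(Y,Y')=\|Y-Y'\|_1/s,\qquad D(Y)=D(Y,Y^0).
\]
A \emph{mask} is a matrix $\Gamma_{ij}=\ip{k_i}{k_j}$, where $\|k_i\|^2=\ip{k_i}{e}$ for all $i$ and $e$ is a unit vector. Equivalently, $\Gamma\succeq\operatorname{diag}(\Gamma)\operatorname{diag}(\Gamma)^\top$. Taking $k_i=e$ keeps vertex $i$, and taking $k_i=0$ deletes it. With $\bar A=A+p\,\Id-\frac{p+q}2J$, define for $Y\in\cC$
\begin{align*}
\Psi_A(Y)&=\min_{\text{masks }\Gamma}\bigl\{\ip{\bar A\circ\Gamma}{Y}/\Delta+3(n-\Tr\Gamma)\bigr\},\\
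f_A(Y)&=\min_{Y'\in\cC}\bigl\{D(Y,Y')+4\bigl(\max\nolimits_{\cC}\Psi_A-\Psi_A(Y')\bigr)\bigr\}.
\end{align*}
The next three lemmas are proved in Appendix~\ref{app:score}.

\begin{lemma}[Sensitivity]\label{lem:sens}
The function $f_A$ is convex, and its minimum over $\cC$ is $0$. If $A\sim_vA'$, then $|f_A-f_{A'}|\le28$ on $\cC$.
\end{lemma}

Let $H$ be the set of vertices of degree greater than $10a$, and let $A^\circ$ be $A$ with all edges at $H$ deleted.

\begin{lemma}[Proximity]\label{lem:prox}
There are absolute constants $c,C$ such that, with $t_0=C(1+ne^{-cS})\le\eta s$, the event
\[
\cE=\bigl\{\|A^\circ-\Ee A\|\le\eta\Delta,\quad |H|\le t_0,\quad |f_A(Y)-D(Y)|\le t_0\ \text{ for all }Y\in\cC\bigr\}
\]
has probability at least $1-Ce^{-S}$. Moreover, $\Ee|H|\le ne^{-2S}$.
\end{lemma}

We measure how far $Y\in\cC$ is from integral by the concave function
\[
\nu(Y)=\frac1s\Bigl(\sum_{i\ne j}Y_{ij}(1-Y_{ij})+\sum_i(1-Y_{ii})\Bigr)\le D(Y).
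\]

\begin{lemma}[Rounding]\label{lem:round}
Given $Y\in\cC$, one can compute in polynomial time a cluster matrix $Y^\star$, with any number of clusters, such that $D(Y,Y^\star)\le C\nu(Y)$. Let $\tau$ give the labels $1,\dots,K$ to the $K$ largest clusters of $Y^\star$, and the label $1$ to all other vertices. If $D(Y^\star)\le s/100$, then $\dorb(\tau,\sigma_0)\le2D(Y^\star)$.
\end{lemma}

\section{Efficient sampling}\label{sec:sampling}

Algorithm~\ref{alg:main} is our estimator. It uses the parameters
\[
R=1/\delta,\qquad\lambda=\delta m,\qquad L=\delta^2m,\qquad\theta=\delta^3\Delta,\qquad\pi_0=e^{-(1-8\delta)m}.
\]
Each vertex has two roles: as a \emph{target} it receives a label, and as a \emph{voter} it helps to label others. The lemmas in this section concern exact samples and are proved in Appendix~\ref{app:sampling}. Approximate sampling is handled by the last line of the algorithm.

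\begin{algorithm}[h]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute an initial labeling $\tau$ (Section~\ref{sec:init}). Set $Z=A-qJ-(p-q)Y^\tau$.
\STATE Form $U\subseteq[n]$ by omitting each vertex independently with probability $\pi_0$. Set $T=U$.
\FOR{$R$ rounds}
\STATE Prune $Z[T,U]$ to get targets $T'\subseteq T$ and voters $V\subseteq U$ (Section~\ref{sec:prune}).
\STATE Vote with $Z[T',V]$ and the classes $V_k=V\cap\tau^{-1}(k)$ to get $x\in\R^{T'\times K}$ (Section~\ref{sec:vote}).
\STATE Give each $i\in T'$ the label $\arg\max_k\{x_{ik}+\Delta\one\{\tau_i=k\}\}$, and remove $T'$ from $T$.
\ENDFOR
\STATE Give each unlabeled vertex of $[n]$ an independent uniform label.
\STATE With probability $e^{-n}$, replace the result by a uniform element of $[K]^n$. Output it as $\widehat\sigma$.
\end{algorithmic}
\end{algorithm}

\subsection{Initial labeling}\label{sec:init}

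We use the first sampler below if $\eps\ge C_0K$, and the second otherwise.

\paragraph{Gaussian smoothing.} Put $\beta_0=1000/\eta$, $v_0=s/(\beta_0^2K)$ and $L_0=3\beta_0^2K$. Sample $X\in\R^{n\times n}$ from the log-concave density proportional to
\begin{equation}\label{eq:smooth}
\exp\Bigl(-\min_{Y\in\cC}\Bigl\{\frac{\|X-Y\|_F^2}{2v_0}+L_0f_A(Y)\Bigr\}\Bigr).
\end{equation}
Maximize $\ip{X-J/2}{Y}$ over $Y\in\cC$, and round the maximizer to $\tau$ by Lemma~\ref{lem:round}.

\paragraph{Rejection sampling.} Put $\beta=(C/\gamma)\log K$ with $C$ large, and $z_\beta=e^\beta+K^2-1$. For a cluster matrix $Y$, let $P_Y$ be the law of the following coloring $\chi\in[K^2]^n$. Each cluster draws an independent uniform color. Each vertex then independently reports a color, with probability $e^\beta/z_\beta$ for the color of its cluster and $1/z_\beta$ for each other color. We need a version of $P_Y(\chi)$ that has low sensitivity. Given $\chi$, define
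\begin{gather*}
\ell_i(Y)=\frac4s\sum_jY_{ij}\bigl(2\cdot\one\{\chi_j=\chi_i\}-1\bigr)-2,\\
g_1(Y)=\beta\sum_i\min(\ell_i(Y),1)-2\log K\sum_i\omega((Y\one)_i),\qquad g_2(Y)=\beta\sum_i\min(\ell_i(Y),0),
\end{gather*}
where $\omega(t)=1/t$ for $t\ge s/2$, extended by its tangent line to $t<s/2$. Both $g_1$ and $g_2$ are concave and $8\beta$-Lipschitz with respect to $D$. Put
\[
[g]_A=\max_{Y\in\cC}\{g(Y)-16\beta f_A(Y)\},\qquad\varphi_A=\max_{Y\in\cC}\{\nu(Y)-f_A(Y)\}.
\]
Call $\chi$ \emph{admissible} if at least $K$ colors are each used more than $s/2$ times. For a large absolute constant $C_1$, set
\[
\mu_A(\chi)=\one\{\chi\text{ admissible}\}\,z_\beta^{-n}\exp\bigl([g_1]_A-[g_2]_A-C_1\beta\varphi_A\bigr).
\]
Let $Y^\star$ be the rounding of a minimizer of $f_A$. We will show that $\mu_A\le P_{Y^\star}$ for every graph. A \emph{trial} draws $\chi\sim P_{Y^\star}$ and accepts it with probability $\mu_A(\chi)/P_{Y^\star}(\chi)$.

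The trials are stopped at a random time, as in~\cite{LT}. Put $\kappa_0=28(32+C_1)\beta$, $k_0=\lfloor\delta m/\kappa_0\rfloor\ge2$ and $N=\lceil\exp(C_2\beta t_0/\delta)\rceil$, where $C_2$ is a large absolute constant. Each step is a \emph{strike} with probability $1/(N+1)$, and a trial otherwise. If a coloring is accepted before the $k_0$-th strike, $\tau$ gives the labels $1,\dots,K$ to its $K$ largest color classes and the label $1$ to the rest. Otherwise $\tau\equiv1$.

\begin{lemma}\label{lem:init}
The labeling $\tau$ is $\delta m$-node-DP. For every $A\in\cE$, we have $\Pp(\dorb(\tau,\sigma_0)>\gamma s\mid A)\le2e^{-m}$.
\end{lemma}

\subsection{Pruning}\label{sec:prune}

For $Z\in\R^{T\times U}$, let $\cP(Z)$ be the set of $(y,y')\in\R_+^T\times\R_+^U$ for which there are a unit vector $e$ and vectors $k_i,k'_j$ with
\[
\|k_i-e\|^2\le y_i,\qquad\|k'_j-e\|^2\le y'_j,\qquad\bigl\|Z\circ(\ip{k_i}{k'_j})_{i,j}\bigr\|\le\delta\theta/4.
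\]
These constraints are convex in the Gram matrix and $(y,y')$, so $\cP(Z)$ is convex. Let $P_0$ be the law under which all coordinates are independent and exponential, with rate $\lambda$ for $y_i$ and rate $L$ for $y'_j$. To \emph{prune} $Z$, sample $(y,y')$ from $P_0$ conditioned on $\cP(Z)$, and return
\[
T'=\{i:y_i<1-\delta\},\qquad V=\{j:y'_j<\delta^2/64\}.
\]

\begin{lemma}\label{lem:prune}
The following hold for every $Z$ with $T\subseteq U$.
\begin{enumerate}
\item We always have $\|Z[T',V]\|\le\theta$.
\item Let $v\in U$. The law of $(y,y')$ is at most $e^{L+\lambda\one\{v\in T\}}$ times the following law: the coordinates of $v$ are drawn from $P_0$, and the others are drawn independently of them by pruning $Z[T\setminus v,U\setminus v]$.
\item If $\|Z[T\setminus H,U\setminus H]\|\le\delta\theta/4$, the law of $(y,y')$ is at most $e^{m|H|}P_0$.
\end{enumerate}
\end{lemma}

\subsection{Voting}\label{sec:vote}

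Let $Z\in\R^{T'\times V}$ have columns $z_j$ and satisfy $\|Z\|\le\theta$, and let $V_1,\dots,V_K$ partition $V$. We use the bounded influence function $\rho(t)=L\tanh(t/L)$, in the spirit of~\cite{Cat}. With $w=2\theta^2/L$, define
\[
\Phi_k(h)=\frac w2\|h\|^2+\sum_{j\in V_k}\rho(\ip h{z_j}),\qquad\Phi_k^*(x)=\max_{h\in\R^{T'}}\{\ip hx-\Phi_k(h)\}.
\]
Since $|\rho''|\le1/L$, the Hessian of $\Phi_k$ lies between $\frac w2\Id$ and $\frac{3w}2\Id$. To \emph{vote}, sample the $K$ columns of $x$ independently, the $k$-th with density proportional to $\exp(-\Phi_k^*)$. If $\rho$ were the identity, this would add Gaussian noise to the row sums of $Z[T',V_k]$.

\begin{lemma}\label{lem:vote}
\begin{enumerate}
\item Deleting a column of $Z$ changes the density of $x$ by a factor of at most $e^{2L}$.
\item Fix a row $i$, let $Z^-$ be $Z$ without that row, and let $x^-$ be a vote with $Z^-$. There are weights $u_j\in[0,1]$, depending only on $Z^-$ and $x^-$, such that the law of $x$ is at most $e^2$ times the law of $(x^-,x_i)$, where
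\[
x_{ik}=\sum_{j\in V_k}Z_{ij}u_j+\xi_k.
\]
Given $x^-$, the $\xi_k$ are independent centered Gaussians with variances at most $3w/2$.
\item These weights satisfy $\Ee\exp\bigl(\frac L4\sum_{j\in V_k}(1-u_j)\bigr)\le2^{|V_k|/2}$ for each $k$.
\end{enumerate}
\end{lemma}

\section{Analysis of SBMs}\label{sec:analysis}

The two theorems in this section are proved in Appendix~\ref{app:analysis}.

\subsection{Privacy and worst-case runtime}

As in~\cite{MKLZ}, we count arithmetic operations on reals and draws of uniform random numbers. Polynomials may depend on $\zeta$.

\begin{theorem}[Privacy and runtime guarantees]\label{thm:privacy}
Under Assumptions~\ref{ass:signal} and~\ref{ass:eps}, Algorithm~\ref{alg:main} has an implementation with the following properties.
\begin{enumerate}
\item It is pure $\eps$-node-DP.
\item If $\eps\ge C_0K$ or $S\ge C_0\log n$, it runs in time $\operatorname{poly}(n)$ on every graph and for every outcome of its internal randomness. In the remaining case it runs in time $\operatorname{poly}(n)\exp(ne^{-cS})$.
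\end{enumerate}
\end{theorem}

\subsection{Utility analysis}

\begin{theorem}[Risk guarantee]\label{thm:risk}
Under Assumptions~\ref{ass:signal} and~\ref{ass:eps}, the output of this implementation satisfies
\[
\sup_{\sigma_0\in\Sigma_\alpha}\Ee\,r(\sigma_0,\widehat\sigma)\le\exp\Bigl\{-(1-\zeta)\min\Bigl(\frac{nI}K,\ \eps\Bigr)\Bigr\}.
\]
\end{theorem}

\begin{remark}
Since $\Pp(r>0)\le n\,\Ee r$, the theorems give exact recovery in polynomial time with $\eps=O(\log n)$ whenever $S\ge C\max(K,\log n)$. If $b/a$ is bounded away from $1$ and $a\ge CK\log n$, this allows $K$ to be as large as $c\sqrt a$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

The following theorem does not use Assumptions~\ref{ass:signal} and~\ref{ass:eps}. It is proved, with its corollaries, in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Suppose $s\ge12$ and $\Sigma_\alpha\neq\varnothing$.
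\begin{enumerate}
\item If $\alpha s\ge2$, every $(\eps,\frac12)$-node-DP estimator has maximum risk over $\Sigma_\alpha$ at least $\frac cK\exp\{-\min(S+C\sqrt S,\ \eps)\}$.
\item If $K$ divides $n$, every pure $\eps$-node-DP estimator has maximum risk at least $e^{-\eps}/(24K)$, even over the exactly balanced class $\Sigma_0$.
\item Every pure $\eps$-node-DP estimator has $\min_{\sigma_0\in\Sigma_\alpha}\Pp(r(\sigma_0,\widehat\sigma)=0)\le(1+n^2e^{-2\eps}/5)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Minimax rate]\label{cor:rate}
Suppose $S/K\to\infty$, $\eps/\log K\to\infty$ and $2/s\le\alpha\to0$. Then, for any $\delta_0\in[0,\frac12]$,
\[
\inf_{\widehat\sigma:\,(\eps,\delta_0)\text{-node-DP}}\ \sup_{\sigma_0\in\Sigma_\alpha}\Ee\,r(\sigma_0,\widehat\sigma)=\exp\{-(1+o(1))\min(S,\eps)\}.
\]
\end{corollary}

Thus privacy is free at the level of the exponent exactly when $\eps\ge(1-o(1))S$, and approximate privacy gives no better exponent than pure privacy.

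\begin{corollary}[Exact recovery threshold]\label{cor:exact}
Suppose $S/K\to\infty$, $K=n^{o(1)}$, $\alpha\to0$ and $\Sigma_\alpha\ne\varnothing$. If $\min(S,\eps)\ge(1+\zeta)\log n$ for a fixed $\zeta>0$, then for large $n$ a pure $\eps$-node-DP algorithm with worst-case polynomial runtime recovers $\sigma_0$ exactly with probability at least $1-n^{-\zeta/2}$. Conversely, exact recovery with probability tending to one under pure $\eps$-node-DP requires $\eps-\log n\to\infty$.
\end{corollary}

For fixed $K$, the condition $S=\log n$ is the known non-private threshold~\cite{ABH,AS}. The signal and the privacy budget therefore impose two separate conditions, with no tradeoff between them.

\section{Discussion}

We have identified the minimax exponent as $\min(S,\eps)$, and attained it in polynomial time whenever $\min(S,\eps)\ge C_0K$ or $S\ge C_0\log n$, subject to Assumptions~\ref{ass:signal} and~\ref{ass:eps}.

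Some cases remain open. We do not treat $\log K\ll S\lesssim K$, where the non-private rate is still known~\cite{ZZ}; for $a\asymp b$ this range lies near or below the Kesten--Stigum threshold. When $\log K\ll\eps\lesssim K\ll S\lesssim\log n$, we obtain the sharp rate but not polynomial time. On the exactly balanced class our bounds match for $\eps\le S$. For larger $\eps$ we do not claim optimality on that class, since known community sizes carry extra information. Finally, our polynomials have high degree, and a practical algorithm with the same exponent would be of interest.

\section{AI declaration}

This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

\appendix

\section{Notation}\label{app:notation}

For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the spectral, Frobenius and entrywise $\ell_1$ norms. We write $\circ$ for the entrywise product, $J$ for the all-ones matrix, and $Z[T,U]$ for a submatrix. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\lesssim$ and $\asymp$ hide such constants. Inequalities between laws are inequalities between measures. By~\eqref{eq:basic} and the assumptions, the ratios $m/\log K$, $s/K$, $\Delta/K$ and $\Delta/\sqrt a$ are all as large as we wish in terms of $\eta$.

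\section{Proofs for Section~\ref{sec:score}}\label{app:score}

\subsection{Proof of Lemma~\ref{lem:sens}}

The function $\Psi_A$ is a minimum of affine functions, so it is concave and $f_A$ is convex. Clearly $f_A\ge0$, with equality at a maximizer of $\Psi_A$.

Suppose $A$ and $A'$ differ only at $v$. Let $Y^{-v}\in\cC$ be $Y$ with row and column $v$ set to zero, so that $D(Y,Y^{-v})\le4$. Setting $k_v=0$ in an optimal mask for $Y^{-v}$ gives
\[
\Psi_A(Y)\le\Psi_A(Y^{-v})+3=\Psi_{A'}(Y^{-v})+3.
\]
By symmetry, the maxima of $\Psi_A$ and $\Psi_{A'}$ differ by at most $3$. Replacing $Y'$ by $(Y')^{-v}$ in the definition of $f_A$ now gives $f_{A'}\le f_A+4+4(3+3)$. \qed

\subsection{Proof of Lemma~\ref{lem:prox}}

For a symmetric matrix $W$, put $e_i(W)=\max_k|\sum_{j\in\mathsf C_k}W_{ij}|$ and $E_h(W)=\sum_i(e_i(W)-h)_+$. The decomposition in the next lemma follows Fei and Chen~\cite{FC}.

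\begin{lemma}\label{lem:noise}
For all $Y\in\cC$ and $h\ge0$, we have $\ip W{Y-Y^0}\le4(\|W\|+h)D(Y)+16E_h(W)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the span of the community indicators, and write $W=\Pi^\perp W\Pi^\perp+W\Pi+\Pi W-\Pi W\Pi$. The entries of $\Pi$ are at most $2/s$, so
\[
\Tr(\Pi^\perp Y)\le n-\ip\Pi Y=\ip\Pi{Y^0-Y}\le2D(Y).
\]
Since $\Pi^\perp Y^0=0$ and $Y\succeq0$, the first term contributes at most $2\|W\|D(Y)$. The entries of $\Pi W\Pi$ are at most $2\|W\|/s$ in absolute value, so the last term also contributes at most $2\|W\|D(Y)$. Finally, $|(W\Pi)_{ij}|\le2e_i(W)/s$, and each row of $Y-Y^0$ has $\ell_1$ norm at most $4s$. Hence each middle term contributes at most $2hD(Y)+8E_h(W)$.
\end{proof}

\paragraph{Degrees.} Let $d_H=\sum_{i\in H}\deg(i)$. Since $\deg(i)\one\{i\in H\}\le e^{2\deg(i)-10a}$, we have
\[
\Ee|H|\le\Ee d_H\le ne^{(e^2-1)a-10a}\le ne^{-2S}.
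\]
So, outside an event of probability $2e^{-S}$, we have $d_H\le ne^{-S}$ and $|H|\le10n/a$.

\paragraph{Spectral norm.} We use \cite[Theorem 1.1]{LLV}, which states the following for a graph with independent edges of probability at most $a/n$. For each $r\ge1$, with probability at least $1-n^{-r}$, any graph $A'$ obtained by reducing the weights of edges at a set of at most $10n/a$ vertices satisfies $\|A'-\Ee A\|\le Cr^{3/2}(\sqrt a+\sqrt{d'})$, where $d'$ is the maximum degree of $A'$.

If $S\le2\log n$, taking $r=2$ gives $\|A^\circ-\Ee A\|\le C\sqrt a\le\eta\Delta$ with probability at least $1-Ce^{-S}$. If $S>2\log n$, then $A^\circ=A$ with probability at least $1-e^{-S}$, so the same theorem bounds the median of $\|A-\Ee A\|$ by $C\sqrt a$. By Talagrand's inequality~\cite{Tal}, a convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its median by $u$ with probability at most $Ce^{-cu^2}$. Taking $u\asymp\eta\Delta\gtrsim\eta S$ gives the same conclusion.

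\paragraph{Row sums.} Let $h=\Delta/100$ and $W=A-\Ee A$. Then $E_h(W)$ is the maximum of
\[
\sum_{i\in B}\Bigl(\pm\sum_{j\in\mathsf C_{k_i}}W_{ij}-h\Bigr)
\]
over sets $B$, labels $k_i$ and signs. For a fixed choice, the random part is a linear form in independent entries, with coefficients at most $2$ in absolute value and sum of squares at most $4s|B|$. For $u=\Delta/(800sp)\le1/800$, its log moment generating function is at most $4u^2sp|B|=uh|B|/2$. Summing over all choices,
\[
\Ee e^{uE_h(W)}\le(1+2Ke^{-uh/2})^n.
\]
Since $u\Delta\asymp S$, we get $E_h(W)\le C(1+ne^{-cS})\Delta$ with probability at least $1-e^{-S}$.

\paragraph{The score.} Suppose the preceding bounds hold. Put $W^\circ=A^\circ-\Ee A$ and $E=E_h(W^\circ)\le E_h(W)+2d_H$. Write $\Psi=\Psi_{A^\circ}$, and note that the centered matrix of $A^\circ$ is $\bar A^\circ=(p-q)(Y^0-J/2)+W^\circ$. Since $\ip{Y^0-J/2}{Y-Y^0}=-sD(Y)/2$, the mask $\Gamma=J$ and Lemma~\ref{lem:noise} give
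\begin{equation}\label{eq:psiup}
\Delta\Psi(Y)\le\ip{\bar A^\circ}{Y^0}-\Delta D(Y)/4+16E.
\end{equation}
For any mask, let $d_i=e-k_i$ and $r_i=1-\Gamma_{ii}\in[0,1]$. Then $r_i=\ip{d_i}e=\|d_i\|^2$ and $\Gamma_{ij}=1-r_i-r_j+\ip{d_i}{d_j}$. The matrix $M=\bar A^\circ\circ Y^0$ satisfies $M\succeq-\eta\Delta\,\Id$ and $(M\one)_i\le\Delta+e_i(W^\circ)$. Therefore
\[
\ip M\Gamma\ge\ip MJ-2\sum_ir_i\bigl(\Delta+e_i(W^\circ)\bigr)-\eta\Delta\sum_ir_i\ge\ip MJ-3\Delta\sum_ir_i-2E.
\]
Thus $\Delta\Psi(Y^0)\ge\ip{\bar A^\circ}{Y^0}-2E$. Together with~\eqref{eq:psiup}, this gives $4(\Psi(Y^0)-\Psi(Y))\ge D(Y)-72E/\Delta$ for all $Y\in\cC$.

By the triangle inequality, $f_{A^\circ}\ge D-72E/\Delta$. Choosing $Y'=Y^0$ gives $f_{A^\circ}\le D+72E/\Delta$. Finally, $|f_A-f_{A^\circ}|\le28|H|$ by Lemma~\ref{lem:sens}. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

We use the pivot rule of~\cite{ACN,vZW}. Form a graph $G$ by joining $i\ne j$ when $Y_{ij}\ge\frac12$. Then $\|Y-G-\Id\|_1\le2s\nu(Y)$. Call a pair \emph{ambiguous} if $0.1\le Y_{ij}\le0.9$; there are at most $Cs\nu(Y)$ such pairs. Call a triple \emph{bad} if it spans exactly two edges. Raising the diagonal of $Y$ to $1$ gives a Gram matrix of unit vectors, so $1-Y_{ik}\le2(1-Y_{ij})+2(1-Y_{jk})$ for distinct $i,j,k$. Hence every bad triple contains an ambiguous pair.

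Repeatedly choose a pivot $v$ among the remaining vertices, and remove $v$ and its remaining neighbors as a cluster. This \emph{decides} every remaining pair that meets the cluster. The pairs decided in disagreement with $G$ are those that form a bad triple with $v$. Summed over all possible pivots, the number of disagreements is three times the number of remaining bad triples. The corresponding sum for decided ambiguous pairs is at least the number of these triples, since each vertex of a bad triple decides the opposite pair. So we can choose a pivot that makes at most three disagreements per ambiguous pair decided. Each pair is decided once, which gives $D(Y,Y^\star)\le C\nu(Y)$.

For the second claim, let $x_k$ be the number of vertices of $\mathsf C_k$ outside the cluster that meets $\mathsf C_k$ most. Counting separated pairs gives $\sum_k|\mathsf C_k|x_k\le sD(Y^\star)$, so $\sum_kx_k\le2D(Y^\star)\le s/50$. These $K$ clusters are distinct, since otherwise $\|Y^\star-Y^0\|_1\ge s^2$. Every other cluster has size at most $s/50$, so they are the $K$ largest. \qed

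\section{Proofs for Section~\ref{sec:sampling}}\label{app:sampling}

\subsection{Proof of Lemma~\ref{lem:init}: Gaussian smoothing}

The exponent in~\eqref{eq:smooth} has sensitivity $28L_0$, so $X$ is $56L_0$-node-DP. We have $56L_0\le\delta m$ because $m\ge C_0K$.

Let $G$ have independent standard normal entries, and put
\[
M_t=v_0^{-1/2}\max\{\ip G{Y-Y^0}:Y\in\cC,\ D(Y)\le t\},\qquad t_1=\eta s.
\]
Apply Lemma~\ref{lem:noise} with $W=(G+G^\top)/2$ and $h=\sqrt n$. We have $\Ee\|W\|\le2\sqrt n$. Using $(|x|-h)_+\le x^4/h^3$, we also have $\Ee E_h(W)\le nK\cdot12s^2/n^{3/2}=12s\sqrt n$. Since $\sqrt{n/v_0}=\beta_0K$, it follows that
\[
\Ee M_t\le\beta_0K(12t+192s)\le\beta_0^2Kt/4\qquad\text{for }t\ge t_1.
\]
Also $\|Y-Y^0\|_F^2\le sD(Y)$, so $M_t$ is a $\sqrt{\beta_0^2Kt}$-Lipschitz function of $G$. For $t\ge t_1$, Gaussian concentration gives
\begin{equation}\label{eq:Mt}
\Ee e^{2M_t}\le e^{L_0t},\qquad\Pp(M_t\ge\beta_0^2Kt/2)\le e^{-\beta_0^2Kt/32}.
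\end{equation}

Let $F(G)=\max_{Y\in\cC}\{v_0^{-1/2}\ip G{Y-Y^0}-L_0D(Y)\}$. Splitting according to the value of $D(Y)$,
\[
\Ee e^{2F}\le\sum_{j\ge1}e^{-2L_0(j-1)t_1}\,\Ee e^{2M_{jt_1}}\le2e^{L_0t_1}.
\]
Now fix $A\in\cE$ and substitute $X=Y^0+\sqrt{v_0}\,G$. The minimum in~\eqref{eq:smooth} lies between $\|G\|_F^2/2-L_0t_0-F(G)$ and $\|G\|_F^2/2+L_0t_0$. So under~\eqref{eq:smooth}, the law of $G$ has density at most $e^{2L_0t_0+F}$ with respect to the standard Gaussian law.

Suppose the maximizer $\widehat Y$ of $\ip{X-J/2}Y$ has $D(\widehat Y)>t:=1000t_1$. The point $Y$ on the segment from $Y^0$ to $\widehat Y$ with $D(Y)=t$ has objective value at least that of $Y^0$. This means $\sqrt{v_0}\ip G{Y-Y^0}\ge st/2$, and so $M_t\ge\beta_0^2Kt/2$. By~\eqref{eq:Mt}, Cauchy--Schwarz and $t_0\le t_1$, the probability of this is at most
\[
\sqrt2\exp\bigl(2.5L_0t_1-1000\beta_0^2Kt_1/64\bigr)\le\sqrt2\,e^{-8\beta_0^2\eta n}\le e^{-m}.
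\]
Otherwise, Lemma~\ref{lem:round} gives $\dorb(\tau,\sigma_0)\le C\eta s\le\gamma s$. \qed

\subsection{Proof of Lemma~\ref{lem:init}: rejection sampling}

\paragraph{Validity.} For a cluster matrix $Y$,
\[
P_Y(\chi)=z_\beta^{-n}\prod_{\text{clusters }B}\Bigl(K^{-2}\sum_{j\in[K^2]}e^{\beta|B\cap\chi^{-1}(j)|}\Bigr).
\]
In $g_1(Y)-g_2(Y)$, vertex $i$ contributes $\beta$ times $\ell_i$ clipped to $[0,1]$, together with its $\omega$ term. A cluster with $|B|<s/2$ has all $\ell_i<0$, so it contributes at most $0$. In any other cluster, $\ell_i>0$ only if $i$ has the strict majority color. Such a cluster contributes at most $\beta\max_j|B\cap\chi^{-1}(j)|-2\log K$. Hence
\begin{equation}\label{eq:minor}
z_\beta^{-n}e^{g_1(Y)-g_2(Y)}\le P_Y(\chi).
\end{equation}

Let $\widehat Y$ be the chosen minimizer of $f_A$. Then $\nu(\widehat Y)\le\varphi_A$, so $D(\widehat Y,Y^\star)\le C\varphi_A$. For $x,x'\in[0,1]$ with midpoint $\bar x$, we have $\bar x(1-\bar x)\ge|x-x'|/4$. Applying this entrywise and using the convexity of $f_A$,
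\[
D(Y,\widehat Y)/4\le\nu\bigl((Y+\widehat Y)/2\bigr)\le\varphi_A+f_A(Y)/2\qquad\text{for all }Y\in\cC.
\]
Thus $D(Y,Y^\star)\le C\varphi_A+2f_A(Y)$. Since $g_1$ and $g_2$ are $8\beta$-Lipschitz, it follows that
\begin{equation}\label{eq:proxy}
|[g_j]_A-g_j(Y^\star)|\le C\beta\varphi_A,\qquad j=1,2,
\end{equation}
where the lower bound on $[g_j]_A$ comes from taking $Y=\widehat Y$. For large $C_1$, inequalities~\eqref{eq:minor} and~\eqref{eq:proxy} give $\mu_A\le P_{Y^\star}$.

\paragraph{Privacy.} Let $\bar\mu_A=\sum_\chi\mu_A(\chi)$. The sampler fails with probability $(1+N\bar\mu_A)^{-k_0}$, and it accepts $\chi$ with probability
\[
\mu_A(\chi)\cdot\frac{1-(1+N\bar\mu_A)^{-k_0}}{\bar\mu_A}.
\]
By Lemma~\ref{lem:sens}, rewiring a vertex changes $\mu_A(\chi)$ and $\bar\mu_A$ by a factor of at most $e^{\kappa_0}$. The displayed fraction also changes by at most this factor, since its numerator is concave, increasing and zero at $\bar\mu_A=0$. The failure probability changes by a factor of at most $e^{k_0\kappa_0}$. Finally, $2\kappa_0\le k_0\kappa_0\le\delta m$.

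\paragraph{Utility.} On $\cE$, we have $\varphi_A\le t_0$ and $D(\widehat Y)\le t_0$, so $D(Y^\star)\le Ct_0$. By~\eqref{eq:proxy}, for admissible $\chi$, the weight $\mu_A(\chi)$ is within a factor $e^{C\beta t_0}$ of $z_\beta^{-n}e^{g_1(Y^0)-g_2(Y^0)}$.

Under $P_{Y^0}$, call a vertex \emph{noisy} if it does not report the color of its community. More than $\gamma s$ vertices are noisy with probability at most $(eK^3e^{-\beta}/\gamma)^{\gamma s}\le e^{-\beta\gamma s/2}$. Suppose at most $\gamma s$ are noisy. Then $\ell_i(Y^0)<0$ for noisy vertices and $\ell_i(Y^0)\ge1$ for the others. So $z_\beta^{-n}e^{g_1(Y^0)-g_2(Y^0)}$ equals the joint probability of the community colors and $\chi$, and $\chi$ determines those colors. Moreover, $\chi$ is admissible exactly when the $K$ colors are distinct, and in that case $\dorb(\tau,\sigma_0)\le\gamma s$.

The colors are distinct with probability at least $1/2$, so $\bar\mu_A\ge\frac14e^{-C\beta t_0}$. For large $C_2$ this gives $N\bar\mu_A\ge e^{2\kappa_0/\delta}$, and the sampler fails with probability at most $e^{-2k_0\kappa_0/\delta}\le e^{-m}$. By~\eqref{eq:minor}, an accepted coloring gives $\dorb(\tau,\sigma_0)>\gamma s$ with probability at most $4\exp(C\beta t_0-\beta\gamma s/2)\le e^{-m}$. Here we used $t_0\le\eta s$ and $m\le1.4s$. \qed

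\subsection{Proof of Lemma~\ref{lem:prune}}

(i) Recall Schur's inequality $\|Z\circ(\ip{a_i}{b_j})\|\le\|Z\|\max_i\|a_i\|\max_j\|b_j\|$. Write
\[
1=\ip{k_i}{k'_j}+\ip{e-k_i}e+\ip{k_i}{e-k'_j}.
\]
On $T'\times V$, we have $\|e-k_i\|\le1-\delta/2$, $\|k_i\|\le2$ and $\|e-k'_j\|\le\delta/8$. Hence $\|Z[T',V]\|\le\delta\theta/4+(1-\delta/4)\|Z[T',V]\|$, which is the claim.

(ii) Let $\cP^-=\cP(Z[T\setminus v,U\setminus v])$. Dropping the coordinates of $v$ maps $\cP(Z)$ into $\cP^-$. Conversely, a point of $\cP^-$ extends to a point of $\cP(Z)$ whenever the coordinates of $v$ are at least $1$, because the vectors of $v$ can then be zero. Thus $P_0(\cP(Z))\ge e^{-L-\lambda\one\{v\in T\}}P_0(\cP^-)$, and the claim follows by comparing densities.

(iii) If all coordinates indexed by $H$ are at least $1$, take the vectors of $H$ to be zero and all others to be $e$. This shows that $P_0(\cP(Z))\ge e^{-(\lambda+L)|H|}\ge e^{-m|H|}$. \qed

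\subsection{Proof of Lemma~\ref{lem:vote}}

(i) Deleting a column changes one function $\Phi_k$, and hence $\Phi_k^*$, by at most $L$ everywhere.

(ii) Fix $k$ and drop it from the notation, so that $x=(x^-,x_i)$ is a single column. Let $\Phi^-$ be the function defined by $Z^-$, and set
\[
\psi(t)=\min_{h}\{\Phi(h,t)-\ip h{x^-}\},\qquad\text{so that}\qquad\Phi^*(x)=\max_t\{tx_i-\psi(t)\}.
\]
Here $t$ is the $i$-th coordinate of the argument of $\Phi$. We have $\psi(0)=-(\Phi^-)^*(x^-)$, attained at $h^-=\nabla(\Phi^-)^*(x^-)$. Define $u_j=\rho'(\ip{h^-}{z_j^-})\in[0,1]$. Then $\psi'(0)=\sum_{j\in V_k}Z_{ij}u_j=:\mu$.

The second derivative $\psi''$ is a Schur complement of $\nabla^2\Phi$, so it lies in $[w/2,3w/2]$. Let $r_k=\sum_{j\in V_k}Z_{ij}^2$. The $(i,i)$ entry of $\nabla^2\Phi$ is within $r_k/L$ of $w$, and the rest of column $i$ has norm at most $\theta\sqrt{r_k}/L$. Hence
\[
|\psi''-w|\le\frac{r_k}L+\frac2w\cdot\frac{\theta^2r_k}{L^2}=\frac{wr_k}{\theta^2}.
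\]
With $\kappa_k=\min(\frac12,r_k/\theta^2)$, we obtain
\[
\frac{(x_i-\mu)^2}{2w(1+\kappa_k)}\le\Phi^*(x)-(\Phi^-)^*(x^-)\le\frac{(x_i-\mu)^2}{2w(1-\kappa_k)}.
\]
Use the left inequality in the density and the right one in its normalizing constant. The law of $x$ is then at most $\sqrt{(1+\kappa_k)/(1-\kappa_k)}\le e^{2\kappa_k}$ times the claimed law, with variance $w(1+\kappa_k)$. Multiply over $k$, and note that $\sum_k\kappa_k\le1$ because each row of $Z$ has norm at most $\theta$.

(iii) The function $F=(\Phi^-)^*$ has Hessian at most $\frac2w\Id$, so $F(x^--y)\le F(x^-)-\ip y{h^-}+\|y\|^2/w$. Integrating $e^{-F(x^--y)}$ over $x^-$ gives $\Ee e^{\ip y{h^-}}\le e^{\|y\|^2/w}$ for every $y$. Since $\|Z^-\|\le\theta$, the vector $g=(\ip{h^-}{z_j^-})_{j\in V_k}$ satisfies $\Ee e^{\ip yg}\le e^{L\|y\|^2/2}$. Averaging over $y\sim N(0,\Id/(2L))$ gives $\Ee e^{\|g\|^2/(4L)}\le2^{|V_k|/2}$. Finally, $1-u_j=\tanh^2(g_j/L)\le g_j^2/L^2$. \qed

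\section{Proofs for Section~\ref{sec:analysis}}\label{app:analysis}

By the \emph{ideal algorithm} we mean lines 1--8 of Algorithm~\ref{alg:main}, with exact samples.

\subsection{Proof of Theorem~\ref{thm:privacy}}\label{app:privacy}

\paragraph{Privacy of the ideal algorithm.} Fix $\tau$, and let $Q_U$ be the output law given $U$. It depends on $A$ only through $A[U,U]$. Fix $v\in U$, and compare the runs on $U$ and on $U\setminus v$, one round at a time.

Prescribe which vertices other than $v$ are labeled in a round, and with which labels. Apply Lemma~\ref{lem:prune}(ii) to the pruning. By Lemma~\ref{lem:prune}(i), we may then apply Lemma~\ref{lem:vote} to remove first the column of $v$ and then its row, if they are present. The probability of the prescribed outcome exceeds its probability in the run without $v$ by a factor of at most
\begin{itemize}[itemsep=1pt]
\item $e^{3L}$, if $v$ was labeled earlier;
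\item $e^{\lambda+3L}P_0(y_v\ge1-\delta)=e^{\delta\lambda+3L}$, jointly with the event $v\in T\setminus T'$;
\item $e^{\lambda+3L+2}$, jointly with the event $v\in T'$.
\end{itemize}
The last case occurs at most once. Multiply over the rounds, and sum over the $R+1$ possibilities for when, if ever, $v$ is labeled. The labels of the other vertices then have law at most $\Lambda$ times their law in the run without $v$, where
\begin{equation}\label{eq:Lambda}
\Lambda=(R+1)e^{\lambda+2+R(\delta\lambda+3L)}=(R+1)e^{5\delta m+2}\le e^{6\delta m}/K.
\end{equation}
In the run without $v$, the label of $v$ is uniform and independent of the rest. Hence $Q_U\le e^{6\delta m}Q_{U\setminus v}$.

We conclude as in \cite[Lemma 3.1]{GKKMS}. Let $Q^-$ be the output law given $v\notin U$, which does not depend on the edges at $v$. Given $\tau$, the output law lies between $\pi_0Q^-$ and $e^{6\delta m}Q^-$. So lines 2--8 are $(1-2\delta)m$-node-DP. By Lemma~\ref{lem:init} and composition, the ideal algorithm is $(1-\delta)m$-node-DP.

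\paragraph{Implementation.} The quantities $f_A$, $\varphi_A$, $[g_j]_A$ and $\Phi_k^*$, the exponent in~\eqref{eq:smooth}, and the least norm attainable in the definition of $\cP(Z)$ are values of convex programs of polynomial size. The ellipsoid method~\cite{GLS} solves these programs in polynomial time, to within $e^{-n^C}$ for any fixed $C$. Optimizers of this accuracy suffice in both applications of Lemma~\ref{lem:round}.

We use the following consequence of~\cite{LV}. Let a convex body in $\R^d$ contain a given unit ball and have diameter at most $B$. A log-concave density on it, whose logarithm varies by at most $B$, can be sampled to total variation error $\xi$ in time $\operatorname{poly}(d,B,\log(1/\xi))$, using membership and evaluation oracles. Exponentially accurate oracles suffice.

Our three continuous laws are log-concave and have exponential or Gaussian tails at polynomial scales. Restricting each to a box of polynomial size loses mass at most $e^{-n^3}$. For pruning, note that $\cP(Z)$ contains every point with all coordinates at least $1$. So each law can be sampled to error $2e^{-n^3}$ in a fixed polynomial number of steps.

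We stop the rejection sampler after $(N+1)n^4$ steps. Since $k_0\le n$, this changes its law by at most $e^{-n^3}$. Its runtime is $N\operatorname{poly}(n)$, where $\log N=O_\zeta((1+ne^{-cS})\log K)$. This proves (ii), after decreasing $c$.

On every input, the implemented lines 1--8 are thus within $\frac12e^{-n}K^{-n}$ of the ideal algorithm in total variation. Line 9 gives every output probability at least $e^{-n}K^{-n}$. So after line 9, the ratio of the two laws lies in $[\frac12,\frac32]$. The privacy parameter is therefore at most $(1-\delta)m+\log3\le\eps$, which proves (i). The risk exceeds that of the ideal algorithm by at most $2e^{-n}\le2e^{-m}$. \qed

\subsection{Proof of Theorem~\ref{thm:risk}}

\subsubsection{Supporting lemma}

\begin{lemma}\label{lem:chernoff}
Let $i\in\mathsf C_k$ and $l\ne k$. Let $\mathbf c\in[-1,1]^n$ be a fixed vector with $\mathbf c_i=0$ and $\|\mathbf c-\one_{\mathsf C_l}+\one_{\mathsf C_k}\|_1\le8\delta s$. Then
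\[
\Pp\Bigl(\sum_j\mathbf c_j(A_{ij}-q)\ge-7\delta\Delta\Bigr)\le e^{-(1-\zeta/2)S}.
\]
\end{lemma}

\begin{proof}
Let $t^\star=\frac12\log\frac{p(1-q)}{q(1-p)}\in(0,\infty]$, and define $I(t)$ by
\[
e^{-I(t)}=(1-p+pe^{-t})(1-q+qe^t)=e^{-I}+\bigl(\sqrt{p(1-q)}\,e^{-t/2}-\sqrt{q(1-p)}\,e^{t/2}\bigr)^2.
\]
Take $t=\min(t^\star,\bar t)$, where $\bar t$ is a large constant depending only on $\zeta$. If $t=t^\star$, then $I(t)=I$. Otherwise $q\le p/2$, so $I\asymp p$, and the display gives $I(t)\ge I-4pe^{-\bar t}$. In both cases $I(t)\ge(1-\zeta/4)I$ and $t\le C_\zeta(p-q)/p$, where $C_\zeta$ denotes constants depending only on $\zeta$.

Let $\phi_j(y)=\log\Ee e^{y(A_{ij}-q)}$. We have $0\le\phi_j'(0)\le p-q$, and $\phi_j''\le2pe^{\bar t}$ on $[-t,t]$. So $|\phi_j'|\le C_\zeta(p-q)$ on this interval. Replace $\mathbf c$ by $\one_{\mathsf C_l}-\one_{\mathsf C_k}$, and then the numbers of terms from the two communities by $s$. This gives
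\[
\sum_{j\ne i}\phi_j(t\mathbf c_j)\le-sI(t)+C_\zeta\delta st(p-q).
\]
Since $st(p-q)=t\Delta\le C_\zeta S$, Markov's inequality bounds the probability by $\exp\{-(1-\zeta/4-C_\zeta\delta)S\}$.
\end{proof}

\subsubsection{Proof of theorem}

By Appendix~\ref{app:privacy}, it suffices to analyze the ideal algorithm. We compare its output with $\sigma_0$ using a label permutation that best aligns $\tau$ with $\sigma_0$, and we suppress this permutation from the notation. Call $\tau$ \emph{good} if $\dorb(\tau,\sigma_0)\le\gamma s$. By Lemmas~\ref{lem:prox} and~\ref{lem:init}, with probability at least $1-Ce^{-m}$, the event $\cE$ holds and $\tau$ is good. In that case $\|Y^\tau-Y^0\|_F^2\le8\gamma s^2$, and
\[
\|A^\circ-qJ-(p-q)Y^\tau\|\le\eta\Delta+p+\sqrt{8\gamma}\,\Delta\le\delta\theta/4.
\]
So Lemma~\ref{lem:prune}(iii) applies to every submatrix of $Z$ that is pruned.

\paragraph{Vertices labeled in line 8.} Condition on $A\in\cE$ and a good $\tau$. In one round, Jensen's inequality and Lemma~\ref{lem:prune}(iii) give
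\[
\Ee|T\setminus T'|\le\log\Ee e^{|T\setminus T'|}\le m|H|+2e^{-(1-\delta)\lambda}|T|.
\]
Since $R\lambda=m$, the expected size of $T$ after $R$ rounds is at most $Rm|H|+2^Re^{-(1-\delta)m}n$. The expected fraction of vertices labeled in line 8 is therefore at most
\begin{equation}\label{eq:unlabeled}
\pi_0+Ce^{-m}+Rme^{-2S}+2^Re^{-(1-\delta)m}.
\end{equation}

\paragraph{Vertices labeled in line 6.} Fix a vertex $i\in\mathsf C_k$ and a round. We bound the probability that $i$ receives a wrong label in that round by comparing with a \emph{reference experiment}:
\begin{enumerate}[label=(\alph*)]
\item Compute $\tau$ from $A$ with all edges at $i$ deleted.
\item Run the algorithm on $U\setminus i$ through the given round. This produces voter classes $V_l$ and the weights $u_j$ of Lemma~\ref{lem:vote}(ii).
\item Set $x_{il}=\sum_{j\in V_l}Z_{ij}u_j+\xi_l$ as in that lemma, and label $i$ by the rule in line 6.
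\end{enumerate}
The round-by-round comparison that led to~\eqref{eq:Lambda} replaces the actual run by (b) and (c), at the cost of a factor $\Lambda$. The privacy of $\tau$ justifies (a), at the cost of a factor $e^{\delta m}$. So the probability we want is at most $e^{7\delta m}/K$ times the error probability in the reference experiment. In that experiment, $\tau$, the $V_l$ and the $u_j$ are independent of row $i$ of $A$.

By privacy again, the reference labeling $\tau$ is good and $\cE$ holds with probability at least $1-Ce^{-(1-\delta)m}$. Given this, each class $\tau^{-1}(l)$ has at most $2s$ vertices, and the following bounds hold for each $l$.
\begin{itemize}[itemsep=1pt]
\item More than $\delta s$ of its vertices are omitted in line 2 with probability at most $4^s\pi_0^{\delta s}$.
\item More than $\delta s$ of them are pruned as voters with probability at most $e^{m\eta s}4^se^{-\delta^5ms/64}$, by Lemma~\ref{lem:prune}(iii).
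\item We have $\sum_{j\in V_l}(1-u_j)>\delta s$ with probability at most $2^se^{-\delta^3ms/4}$, by Lemma~\ref{lem:vote}(iii).
\end{itemize}
Each bound is at most $e^{-m}/K$. Let $u^{(l)}\in[0,1]^n$ equal $u$ on $V_l$ and zero elsewhere. We conclude that, with probability at least $1-Ce^{-(1-\delta)m}$,
\begin{equation}\label{eq:weights}
\|u^{(l)}-\one_{\mathsf C_l}\|_1\le4\delta s\qquad\text{for all }l.
\end{equation}
This event is independent of row $i$. Condition on $\tau$ and on vectors $u^{(l)}$ satisfying~\eqref{eq:weights}. By the definition of $Z$,
\[
x_{il}+\Delta\one\{\tau_i=l\}=\sum_ju^{(l)}_j(A_{ij}-q)+\one\{\tau_i=l\}(p-q)\Bigl(s-\sum_ju_j^{(l)}\Bigr)+\xi_l.
\]
The middle term is at most $5\delta\Delta$ in absolute value, and it is nonzero for at most one $l$. Since $w=2\delta^4\Delta^2/m$, we have $\Pp(|\xi_l|>\delta\Delta)\le2e^{-m/(6\delta^2)}\le2e^{-m}$. If all $|\xi_l|\le\delta\Delta$ and a label $l\ne k$ is chosen, then
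\[
\sum_j(u_j^{(l)}-u_j^{(k)})(A_{ij}-q)\ge-7\delta\Delta.
\]
Lemma~\ref{lem:chernoff} bounds the probability of this. Summing over $l$ and over the rounds, vertex $i$ receives a wrong label in line 6 with probability at most
\[
Re^{7\delta m}\bigl(Ce^{-(1-\delta)m}+2e^{-m}+e^{-(1-\zeta/2)S}\bigr).
\]
Add~\eqref{eq:unlabeled} and the implementation error $2e^{-m}$. For $\delta\le\zeta/20$ and $C_0$ large, the total is at most $e^{-(1-\zeta)m}$. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\sigma\in\Sigma_\alpha$ have all class sizes in $\{\lfloor s\rfloor,\lceil s\rceil\}$. Let $\sigma'$ be obtained from $\sigma$ by moving one vertex $v$ from class $1$ to class $2$. The two graph laws can be coupled so that the graphs differ only at $v$. Permute the vertices at random before applying the estimator, and undo the permutation afterwards. This preserves privacy, does not increase the maximum risk $\mathcal R$, and makes the estimator equivariant.

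Define a test as follows: align the output with $\sigma$ optimally on $[n]\setminus v$, and report the resulting label of $v$. Let the truth be $\sigma$ or $\sigma'$, and let $d$ be the value of $\dorb$ between the output and the truth. If $d<s/4$, the optimal alignment is unique and the test uses it, since any other alignment has at least $s-3-d>d$ mismatches outside $v$. By equivariance, the probability that $d<s/4$ and $v$ is mismatched is at most $\Ee d/(s-2)$. With Markov's inequality,
\begin{equation}\label{eq:test}
\Pp(\text{the test is wrong})\le6\,\Ee d/s=6K\,\Ee r.
\end{equation}

(i) Here $\sigma'\in\Sigma_\alpha$. Applying privacy to the event that the test reports $2$ gives $1-6K\mathcal R\le6Ke^\eps\mathcal R+\frac12$. Hence $\mathcal R\ge e^{-\eps}/(24K)$.

For the other bound, adding observations can only help a test. So with $s'=\lceil s\rceil$, the two error probabilities sum to at least $\sum\min(P,Q)$, where $P=\mathrm{Ber}(p)^{s'}\otimes\mathrm{Ber}(q)^{s'}$ and $Q$ has the two blocks exchanged. Let $\Ee_*$ denote expectation under the law proportional to $\sqrt{PQ}$. Then
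\[
\sum\min(P,Q)=e^{-s'I}\,\Ee_*e^{-|\log(P/Q)|/2}\ge\exp\bigl(-s'I-\tfrac12\Ee_*|\log(P/Q)|\bigr).
\]
If $q=0$, the last expectation vanishes. Otherwise, with $t^\star$ as in the proof of Lemma~\ref{lem:chernoff}, $\log(P/Q)$ is $2t^\star$ times a difference of two independent binomials. Each has $s'$ trials and the same success probability, which is at most $2\sqrt{pq}$. Considering $q\ge p/2$ and $q<p/2$ separately shows that $(t^\star)^2\sqrt{pq}\le CI$. So the expectation is at most $C\sqrt{s'I}$, and~\eqref{eq:test} gives $12K\mathcal R\ge ce^{-S-C\sqrt S}$.

(ii) Now $\sigma'\notin\Sigma_0$, but pure privacy bounds the risk under $\sigma'$ by $e^\eps\mathcal R+1/n$. As before, \eqref{eq:test} gives $1-6K(e^\eps\mathcal R+1/n)\le6Ke^\eps\mathcal R$. Since $6K/n\le\frac12$, the claim follows.

(iii) Let $\varrho$ be the minimum success probability. There are at least $n^2/5$ ways to exchange two vertices in different classes of $\sigma$. The resulting labelings lie in $\Sigma_\alpha$. They define distinct partitions, different from that of $\sigma$, because all these labelings are within Hamming distance $4$ of each other and all classes have at least $12$ vertices. By coupling and privacy for two vertices, each of these partitions is output under $\sigma$ with probability at least $e^{-2\eps}\varrho$. Hence $\varrho(1+n^2e^{-2\eps}/5)\le1$. \qed

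\subsection{Proofs of Corollaries~\ref{cor:rate} and~\ref{cor:exact}}

In Corollary~\ref{cor:rate}, Assumptions~\ref{ass:signal} and~\ref{ass:eps} eventually hold for every fixed $\zeta$, and $\log K=o(m)$. So Theorems~\ref{thm:privacy}, \ref{thm:risk} and~\ref{thm:lower}(i) give the claim.

For Corollary~\ref{cor:exact}, apply Theorem~\ref{thm:risk} with a parameter $\zeta'$ such that $(1-\zeta')(1+\zeta)\ge1+\zeta/2$, and use $\Pp(r>0)\le n\,\Ee r$. If $K\le(\log n)/C_0$, then $\eps\ge C_0K$. Otherwise, $S/K\to\infty$ gives $S\ge C_0\log n$ for large $n$. In both cases the runtime is polynomial by Theorem~\ref{thm:privacy}. The converse follows from Theorem~\ref{thm:lower}(iii). \qed

\begin{thebibliography}{99}\small
\bibitem{ABH} E.~Abbe, A.~S.~Bandeira, and G.~Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory}, 62, 2016.
\bibitem{AS} E.~Abbe and C.~Sandon. Community detection in general stochastic block models: Fundamental limits and efficient algorithms for recovery. In \emph{FOCS}, 2015.
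\bibitem{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: Ranking and clustering. \emph{J. ACM}, 55, 2008.
\bibitem{Cat} O.~Catoni. Challenging the empirical mean and empirical variance: A deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48, 2012.
\bibitem{CSS} H.~Chen, D.~N.~Sridharan, and D.~Steurer. Pure privacy for structured problems in polynomial time. arXiv:2612.34609, 2026.
\bibitem{DHLSS} J.~Ding, Y.~Hua, K.~Lindberg, D.~Steurer, and A.~Storozhenko. Rate-optimal community detection near the KS threshold via node-robust algorithms. arXiv:2511.16613, 2025.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem{FC} Y.~Fei and Y.~Chen. Exponential error rates of SDP for block models: Beyond Grothendieck's inequality. \emph{IEEE Trans. Inform. Theory}, 65, 2019.
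\bibitem{GMZZ} C.~Gao, Z.~Ma, A.~Y.~Zhang, and H.~H.~Zhou. Achieving optimal misclassification proportion in stochastic block models. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem{GKKMS} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, and A.~Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. arXiv:2405.18534, 2024.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HKM} S.~B.~Hopkins, G.~Kamath, and M.~Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. In \emph{STOC}, 2022.
\bibitem{KZ} O.~Klopp and I.~Zadik. Node-private community detection in stochastic block models. arXiv:2604.09078, 2026.
\bibitem{LLV} C.~M.~Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017.
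\bibitem{LM} A.~Liu and A.~Moitra. Minimax rates for robust community detection. In \emph{FOCS}, 2022.
\bibitem{LT} J.~Liu and K.~Talwar. Private selection from private candidates. In \emph{STOC}, 2019.
\bibitem{LV} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: Sampling, rounding, integration and optimization. In \emph{FOCS}, 2006.
\bibitem{MDFL} L.~Marchis, E.~D'souza, T.~Fl\'idr, and P.-L.~Loh. Node-private community estimation in stochastic block models: Tractable algorithms and lower bounds. arXiv:2605.15943, 2026.
\bibitem{MKLZ} L.~Marchis, O.~Klopp, P.-L.~Loh, and I.~Zadik. Near-optimal node-private community estimation in polynomial-time. arXiv:2607.09441, 2026.
\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.
\bibitem{Tal} M.~Talagrand. A new look at independence. \emph{Ann. Probab.}, 24, 1996.
\bibitem{vZW} A.~van Zuylen and D.~P.~Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.}, 34, 2009.
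\bibitem{ZZ} A.~Y.~Zhang and H.~H.~Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.}, 44, 2016.
\end{thebibliography}

\end{document}
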